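\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{problem}{\textbf{Problem C with integer coefficients}}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\theoremstyle{definition}
\newtheorem{remark}{\textbf{Remark}}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\QQ{\overline{\Q}}
\def\ZZ{\Z\{z\}}

\numberwithin{equation}{section}

\begin{document}

\title[A SHORT PROOF OF THE MARQUES--MOREIRA THEOREM]{ON EXCEPTIONAL SETS OF INTEGER POWER SERIES: A SHORT PROOF OF THE MARQUES--MOREIRA THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 11J81, Secondary 30B10}

\keywords{Mahler's Problem C, exceptional set, integer power series, rounding}

\begin{abstract}
In this note, we give a short proof of a theorem of Marques and Moreira: if a set of algebraic numbers in the open unit disc contains $0$ and is stable under complex conjugation, then uncountably many transcendental power series with integer coefficients have it as their exceptional set. The functions are obtained from a single series of explicit polynomials, by rounding one Taylor coefficient at a time, either up or down.
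\end{abstract}

\maketitle

\section{Introduction}

An analytic function $f$ is called \textit{algebraic} if $R(z,f(z))$ vanishes identically for some nonzero $R\in\C[z,w]$, and \textit{transcendental} otherwise. Writing $\QQ$ for the field of algebraic numbers, the \textit{exceptional set} of a function $f$ with domain $\Omega$ is
\[
S_f=\{\alpha\in\QQ\cap\Omega\ :\ f(\alpha)\in\QQ\}.
\]
For example, the Hermite--Lindemann theorem says that $e^z$ has exceptional set $\{0\}$.

A transcendental function can have a much larger exceptional set. In 1895, answering a question of Weierstrass, St\"ackel \cite{St} found a transcendental entire function with $S_f=\QQ$. Huang, Marques and Mereb \cite{HMM} later showed that $S_f$ can be any subset of $\QQ$. Mahler's Problem C \cite[Chap.~3]{Mbook} asks which sets occur when the Taylor coefficients are rational. Such a set must contain $0$ and be stable under complex conjugation, and Marques and Ramirez \cite{MR} proved that, for entire functions, there is no other restriction.

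Now let $\ZZ$ be the ring of power series with integer coefficients that converge in the open unit disc $B(0,1)$. In 1965, Mahler \cite{M65} realized in this ring the subsets of $\QQ\cap B(0,1)$ that contain $0$ and are stable under \textit{algebraic} conjugation within the disc. This left the following question.

\begin{problem}
Is stability under complex conjugation already enough?
\end{problem}

Marques and Moreira \cite{MM} showed that it is. Our purpose is to give a short, self-contained proof of their result.

\begin{theorem}[Marques--Moreira]\label{main}
Suppose that $S\subseteq\QQ\cap B(0,1)$ contains $0$ and is stable under complex conjugation. Then $S_f=S$ for uncountably many transcendental functions $f\in\ZZ$.
\end{theorem}

The proof in \cite{MM} starts from a lemma of Harbater \cite{H} and constructs, for each algebraic $\alpha$ in the disc, an element of $\ZZ$ of controlled growth whose only algebraic zeros are $\alpha$ and $\overline{\alpha}$. A second construction puts the values at algebraic points in $\Q(i)$. A third produces $f$, whose values outside $S$ are shown to be transcendental by height estimates and Liouville's inequality. The simplest earlier proof known to us is that of Lelis, De Paula Miranda and Moreira \cite{LMM}, who also treat several variables. They remove the second construction and Liouville's inequality. They still rely on the first construction \cite[Lemma~2]{MM}, on an interpolation theorem of Lekkerkerker \cite{L}, and on growth estimates for a series of products of the resulting auxiliary functions.

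Our proof needs no auxiliary power series, no interpolation theorem and no heights. We take $f=\sum c_nP_n$, where the $P_n=z^n+\cdots$ are polynomials vanishing on larger and larger parts of $S$, and $c_n\in[-1,1]$ rounds the coefficient of $z^n$ to an integer. Two observations then suffice. First, the $c_n$ are automatically algebraic, and hence so are the values of $f$ on $S$. Second, the freedom to round up or down lets us avoid any countable list of unwanted values outside $S$.

The separate devices are known. Series that terminate at each point of a countable set go back to St\"ackel. Successive rounding of coefficients underlies Lekkerkerker's theorem (see \cite[Lemma~1]{LMM}) and Harbater's lemma \cite[Lemma~1.5]{H}, both concerning finitely many points, and Bannon and Feldman \cite{BF} apply it to infinite products to prescribe discrete zero sets. Keeping a value away from zero by making a partial sum dominate the tail is a step in \cite[Lemma~2]{MM} and \cite[Lemma~2]{LMM}. Our rule for the signs is the usual one for lengthening a sum of vectors, used within a Cantor diagonal argument. What we add is to do all the rounding inside one St\"ackel series, together with the two observations above.

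\section{Key lemmas}

From now on, $S$ is a fixed set as in Theorem~\ref{main}. We begin with the polynomials. Their coefficients need not be rational, and this is what allows them to vanish at a point without vanishing at all of its algebraic conjugates.

\begin{lemma}\label{poly}
There are polynomials $P_1,P_2,\ldots$ with real algebraic coefficients such that
\begin{itemize}
\item[(i)] $P_n(z)=z^n+{}$terms of higher degree;
\item[(ii)] $|P_n(z)|\le n|z|^n$ for all $z\in B(0,1)$;
\item[(iii)] $P_n$ has no zeros outside $S$, and each point of $S$ is a zero of $P_n$ for all sufficiently large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the countable set $S\setminus\{0\}$ as a union of finite sets $\emptyset=A_0\subseteq A_1\subseteq\cdots$, each stable under complex conjugation. Let $k(n)$ be the largest $k\le n$ for which
\begin{equation}\label{slow}
\prod_{\alpha\in A_k}\left(1+\frac{1}{|\alpha|}\right)\le n.
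\end{equation}
The value $k=0$ always qualifies, and any fixed $k$ qualifies when $n$ is large, so $k(n)\to\infty$. Hence
\[
P_n(z)=z^n\prod_{\alpha\in A_{k(n)}}\left(1-\frac{z}{\alpha}\right)
\]
has all the stated properties.
\end{proof}

The next lemma contains the whole construction. The points $\beta_j$ in it need not be distinct, nor algebraic.

\begin{lemma}\label{avoid}
Let $\beta_j\in B(0,1)\setminus S$ and $\gamma_j\in\C$ be given for $j\ge1$. Then some $f\in\ZZ$ satisfies $f(S)\subseteq\QQ$ and $f(\beta_j)\ne\gamma_j$ for every $j$.
\end{lemma}

\begin{proof}
We shall choose real algebraic numbers $c_n$ with $0<|c_n|\le1$, one after another, and put
\[
F_0=0,\qquad F_n=F_{n-1}+c_nP_n,\qquad f=\sum_{n\ge1}c_nP_n.
\]
Once $c_1,\ldots,c_{n-1}$ are chosen, the coefficient $u_n$ of $z^n$ in $F_{n-1}$ is a real algebraic number. We allow two values for $c_n$:
\[
c_n^+=\lfloor u_n\rfloor+1-u_n\in(0,1]
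\qquad\text{and}\qquad
c_n^-=\lceil u_n\rceil-1-u_n\in[-1,0).
\]
Both are real algebraic, and both make $u_n+c_n$ an integer.

\textit{Every choice of signs gives $f\in\ZZ$ and $f(S)\subseteq\QQ$.} Indeed, by (ii) the series converges locally uniformly in $B(0,1)$, so $f$ is analytic there and its Taylor coefficients can be computed term by term. By (i), we have $f(0)=0$, and the coefficient of $z^n$ in $f$ is the integer $u_n+c_n$. If $\alpha\in S$, then by (iii) the value $f(\alpha)$ is a finite sum of algebraic numbers $c_nP_n(\alpha)$.

\textit{Some choice of signs gives $f(\beta_j)\ne\gamma_j$ for every $j$.} We choose the signs in consecutive finite blocks of indices, one block for each $j$. Suppose that the first $j-1$ blocks are complete, and write $w_n=F_n(\beta_j)-\gamma_j$. At each new index $n$ we have
\[
|w_n|^2=|w_{n-1}|^2+2c_n\operatorname{Re}\bigl(\overline{w_{n-1}}\,P_n(\beta_j)\bigr)+c_n^2\,|P_n(\beta_j)|^2.
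\]
Take $c_n=c_n^+$ if this real part is nonnegative, and $c_n=c_n^-$ otherwise. The middle term is then nonnegative, and the last term is positive by (iii), so $|w_n|>|w_{n-1}|$. Continue in this way until
\begin{equation}\label{stop}
|w_n|>\sum_{m>n}m|\beta_j|^m.
\end{equation}
This happens after finitely many steps, because the left side is positive and increasing while the right side tends to $0$. End the $j$-th block at this index $n$. Whatever signs are chosen afterwards, (ii) and \eqref{stop} give
\[
|f(\beta_j)-\gamma_j|\ge|w_n|-\sum_{m>n}m|\beta_j|^m>0.\qedhere
\]
\end{proof}

The last lemma is standard (see \cite[p.~35]{Mbook} and \cite[Corollary~1]{MM}). For completeness we include the linear algebra argument, which also appears in \cite{LMM}.

\begin{lemma}\label{count}
Only countably many functions in $\ZZ$ are algebraic.
\end{lemma}

\begin{proof}
Suppose that $f\in\ZZ$ satisfies $\sum_{0\le r,s\le d}x_{rs}z^rf(z)^s=0$, with $x_{rs}\in\C$ not all zero. Comparing Taylor coefficients turns this identity into a homogeneous linear system, with integer coefficients, in the finitely many unknowns $x_{rs}$. Its rank is the same over $\Q$ as over $\C$, so it has a nonzero rational solution. Thus $f$ is a root of a nonzero polynomial over $\Q[z]$. There are countably many such polynomials, and each has finitely many roots in the integral domain $\Q[[z]]$.
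\end{proof}

\section{The proof of the theorem}

Let $G$ consist of all $g\in\ZZ$ that are algebraic or satisfy $S_g=S$. If the theorem were false for $S$, then $G$ would be countable, by Lemma~\ref{count}. Assume this, and fix a point $\tau\in B(0,1)\setminus S$, which exists because $S$ is countable. The pairs
\[
(\beta,\gamma)\quad\text{with }\beta\in\bigl(\QQ\cap B(0,1)\bigr)\setminus S\text{ and }\gamma\in\QQ,
\]
together with the pairs $(\tau,g(\tau))$ for $g\in G$, can then be listed in one sequence. Let $f\in\ZZ$ be the function that Lemma~\ref{avoid} provides for this sequence. Since $f(S)\subseteq\QQ$ and $f$ avoids the pairs of the first kind, we have $S_f=S$, and so $f\in G$. But $f(\tau)\ne g(\tau)$ for every $g\in G$, which is a contradiction. \qed

\medskip

We close with two by-products of the construction. Neither is needed for the theorem.

\begin{remark}
There are in fact continuum many such functions. Run the construction of Lemma~\ref{avoid} on the pairs of the first kind and the pair $(\tau,0)$, repeated if necessary, and insert after each block one extra index with a freely chosen sign. If two sequences of free signs first differ at the index $n$, then the two functions have different coefficients of $z^n$. This gives $2^{\aleph_0}$ functions with $S_f=S$, of which only countably many are algebraic.
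\end{remark}

\begin{remark}
The coefficients can be made to grow as slowly as we please. More precisely, if $1\le\omega(1)\le\omega(2)\le\cdots$ tends to infinity, then the functions $f=\sum_{n\ge1}a_nz^n$ in Theorem~\ref{main} can be taken with $|a_n|\le\omega(n)$ for all $n$.

To see this, replace the right side of \eqref{slow} by $\min\{n,\omega(n)\}$. Then $k(n)$ is nondecreasing and still tends to infinity. For $m\le n$, the coefficient of $z^n$ in $P_m$ is bounded in absolute value by the coefficient of $z^{n-m}$ in $\prod_{\alpha\in A_{k(n)}}(1+z/|\alpha|)$. Summing over $m$ and using $|c_m|\le1$, we find that all the functions of the previous remark satisfy
\[
|a_n|\le\prod_{\alpha\in A_{k(n)}}\left(1+\frac1{|\alpha|}\right)\le\omega(n).
\]
Whether bounded coefficients are possible for $S=\QQ\cap B(0,1)$ is Mahler's Problem~A (see \cite{Ma26} for a recent account), which this argument does not decide.
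\end{remark}

\begin{thebibliography}{99}

\bibitem{BF} J. Bannon, D. Feldman, Integer coefficient power series with prescribed zero sets, preprint (2026), arXiv:2607.05213.

\bibitem{H} D. Harbater, Convergent arithmetic power series, \textit{Amer. J. Math.} \textbf{106} (1984), 801--846.

\bibitem{HMM} J. Huang, D. Marques, M. Mereb, Algebraic values of transcendental functions at algebraic points, \textit{Bull. Aust. Math. Soc.} \textbf{82} (2010), 322--327.

\bibitem{L} C. G. Lekkerkerker, On power series with integral coefficients, I, II, \textit{Nederl. Akad. Wetensch. Proc.} \textbf{52} (1949).

\bibitem{LMM} J. Lelis, B. De Paula Miranda, C. G. Moreira, On the exceptional sets of transcendental analytic functions in several variables with integer coefficients, preprint (2025), arXiv:2506.15914.

\bibitem{M65} K. Mahler, Arithmetic properties of lacunary power series with integral coefficients, \textit{J. Austral. Math. Soc.} \textbf{5} (1965), 56--64.

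\bibitem{Mbook} K. Mahler, \textit{Lectures on Transcendental Numbers}, Lecture Notes in Math. \textbf{546}, Springer-Verlag, Berlin, 1976.

\bibitem{Ma26} D. Marques, Algebraic values of transcendental power series with geometric coefficient moduli, preprint (2026), arXiv:2607.23851.

\bibitem{MM} D. Marques, C. G. Moreira, On exceptional sets of transcendental functions with integer coefficients: solution of a problem of Mahler, \textit{Acta Arith.} \textbf{192} (2020), 313--327. Our references are to the preprint version, arXiv:1708.09483.

\bibitem{MR} D. Marques, J. Ramirez, On exceptional sets: the solution of a problem posed by K. Mahler, \textit{Bull. Aust. Math. Soc.} \textbf{94} (2016), 15--19.

\bibitem{St} P. St\"ackel, Ueber arithmetische Eigenschaften analytischer Functionen, \textit{Math. Ann.} \textbf{46} (1895), 513--520.

\end{thebibliography}

\end{document}
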